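\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\rD}{\mathrm D}
\newcommand{\rH}{\mathrm H}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\coh}{\mathrm{coh}\,}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pf}{\noindent{\bf Proof: }}
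\newcommand{\qed}{\hfill$\square$}
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newcommand{\para}[1]{\bigskip\setcounter{equation}{0}\noindent(#1)\ }
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1:}\ \it}{\par\medskip}

\begin{document}
\title{\bf Socle layers of Frobenius direct images\\ and exceptional posets\\ on projective homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaneda and Ye attached a locally free sheaf to each Schubert variety of $G/P$, using the socle series of an induced $G_1P$-module. They proposed these sheaves as a solution to Catanese's conjecture on strongly exceptional posets. We examine the proposal in arbitrary rank. For every $G/P$ in large characteristic we prove that the sheaves are direct summands of the Frobenius direct image of the structure sheaf, and that they generate the derived category. The generation theorem extends to all characteristics on passing to higher Frobenius kernels. On the other hand, on the variety of incident points and hyperplanes in $\bbP^n$, $n\geq3$, no poset of the conjectured shape can be formed from summands of the iterated Frobenius direct images of the structure sheaf, whatever the characteristic.
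\end{abstract}

The exceptional collections of Beilinson \cite{Bei} on projective spaces, and of Kapranov \cite{Kap} on Grassmannians and quadrics, have one member for each Schubert variety. Catanese conjectured \cite{Boh} that every complex $\cP=G/P$ carries coherent sheaves $\cE_w$, indexed by the set $W^P$ of minimal coset representatives, with the following properties:
\begin{itemize}
\item[(C1)] all endomorphisms of each $\cE_w$ are scalars;
\item[(C2)] $\Ext^i(\cE_x,\cE_y)=0$ for all $x,y$ and all $i>0$;
\item[(C3)] $\Hom(\cE_x,\cE_y)\neq0$ iff $x\geq y$ in the Chevalley--Bruhat order;
\item[(C4)] the $\cE_w$ are Karoubian complete, i.e., no proper thick subcategory of $\rD^b(\coh\cP)$ contains them all.
\end{itemize}
The direction of the order is immaterial, as $W^P$ has an order reversing involution.

Kaneda and Ye \cite{KY} proposed to find such sheaves in characteristic $p$ among the direct summands of $F_*\cO_\cP$, where $F$ is the Frobenius morphism. The fibre of $F_*\cO_\cP$ is an induced $G_1P$-module, and their $\cE_w$ comes from a multiplicity space in its $(\ell(w)+1)$-st socle layer. The proposal makes three predictions: the $\cE_w$ are complete, they are summands of $F_*\cO_\cP$, and they satisfy (C1)--(C3). It was tested in \cite{KY} by computation in rank at most $2$, where the second prediction was left open in type $\mathrm G_2$.

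We prove the first two predictions for all $G/P$ and disprove the third. Completeness holds for the $r$-th Frobenius kernel as soon as $p^r$ is at least the Coxeter number $h$, with no further restriction on $p$. In particular $F^r_*\cO_\cP$ is then a generator of $\rD^b(\coh\cP)$. The second prediction holds whenever $p>h$ and Lusztig's character formula is valid; in fact the whole socle filtration splits after sheafification. The third fails already for $\SL_4$, and the failure is not cured by choosing other summands or by iterating the Frobenius morphism. We do not settle Catanese's conjecture itself, since a solution might still be found outside the Frobenius direct images.

Beyond rank $2$, the summands of $F_*\cO_\cP$ have been studied one family at a time: on quadrics by Langer \cite{La} and Achinger \cite{Ac}, on Grassmannians of planes by Raedschelders, \v Spenko and Van den Bergh \cite{RSV}, and on the incidence varieties of $\SL_4$ and $\SL_5$ by Samokhin \cite{Sa}. Kaneda \cite{Ka} found self-extensions of $F_*\cO_\cP$ in type $\mathrm G_2$. The socle series of the fibre was determined by Abe and Kaneda \cite{AbK}. That the entire sheaf $F_*\cO_\cP$ is a generator for $p>h$ follows from the localization theorem of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}. By a different route, Samokhin and van der Kallen \cite{SK} constructed full exceptional collections of complexes on all $G/P$, ordered by a total order refining the Bruhat order; they do not assert (C2) or (C3).

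Our induction on weights follows Ananyevskiy \cite{An} and \cite{SK}, where it is applied to the basis of Steinberg \cite{St}. The modules in (2.5) are variants of Frobenius contractions \cite{GK}. The link between Koszul gradings and $\bbG_m$-equivariant sheaves on the Springer resolution is due to Riche \cite{Ri} and to Bezrukavnikov and Mirkovi\'c \cite{BM}, and for $P=B$ and large $p$ our splitting theorem is close to their results. Our proof uses only the existence of the grading. The use of Cohen--Macaulay modules on a quadric cone is taken from \cite{La} and \cite{Ac}.

The results are stated in \S1. Completeness is proved in \S2 and the splitting in \S3. The incidence varieties are treated in \S4.

\sect{1}{Socle layers of parabolic Humphreys--Verma modules}

This section fixes notation, defines the sheaves $\cE_w$, and states the theorems.

\para{1.1}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$ and $G$ a simply connected simple algebraic group over $\Bbbk$. Let $T\subset B\subseteq P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. Put $\cP=G/P$ and $\cB=G/B$. Let $\Lambda$ be the character group of $T$ and $R$ the root system, the roots of $B$ being negative. We write $\Lambda^+$ for the dominant weights, $\rho$ for the half sum of the positive roots, $W$ for the Weyl group, and $w\bullet\lambda=w(\lambda+\rho)-\rho$. The Coxeter number $h$ satisfies $0<|\langle\rho,\beta^\vee\rangle|<h$ for all $\beta\in R$.

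Let $I$ be the set of simple roots of the Levi subgroup of $P$, with positive roots $R_I^+$ and Weyl group $W_P$. Then
\[
W^P=\{w\in W\mid w\alpha>0\ \ \forall\alpha\in I\}.
\]
The simple $P$-modules $L_P(\mu)$ are parametrized by their highest weights in
\[
\Lambda_P^+=\{\mu\in\Lambda\mid\langle\mu,\alpha^\vee\rangle\geq0\ \ \forall\alpha\in I\}.
\]
For any $\mu\in\Lambda$ the Weyl character of the Levi subgroup is
\[
\chi_P(\mu)=\sum_{x\in W_P}x\Big(e^\mu\Big/\prod_{\alpha\in R_I^+}(1-e^{-\alpha})\Big).
\]
The locally free sheaf on $\cP$ associated to a $P$-module $M$ is denoted $\cL(M)$.

Fix $r\geq1$ and put $q=p^r$. Let $G_r$ be the $r$-th Frobenius kernel, $\Lambda_r$ the set of $q$-restricted dominant weights, and $\St=L((q-1)\rho)$ the Steinberg module. The simple $G_rT$-modules are the $\hat L(\lambda+q\mu)=L(\lambda)\otimes q\mu$ with $\lambda\in\Lambda_r$ and $\mu\in\Lambda$. Our reference for these notions is \cite{J}.

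\para{1.2}
Put $\hat\nabla_P=\mathrm{ind}_P^{G_rP}\Bbbk$. Its $G_r$-socle is the line of constant functions, and
\begin{equation}
\ch\hat\nabla_P=\prod_{\alpha\in R^+\setminus R_I^+}\frac{1-e^{-q\alpha}}{1-e^{-\alpha}}.
\end{equation}
We take $F$ to be the $\Bbbk$-linear Frobenius endomorphism of $\cP$, and identify $F^r$ with the projection $G/P\to G/G_rP$. Then $F^r_*\cO_\cP$ is the homogeneous bundle on $G/G_rP$ with fibre $\hat\nabla_P$. The group scheme $G_r$ acts trivially on the base, and hence acts on this bundle fibre by fibre.

The $G_r$-socle series of $\hat\nabla_P$ coincides with its $G_rT$-socle series and is stable under $G_rP$. Its $i$-th layer, $i\geq1$, has the form
\[
\soc_i\hat\nabla_P\simeq\bigoplus_{\lambda\in\Lambda_r}L(\lambda)\otimes M_{i,\lambda}^{[r]}
\]
with $P$-modules $M_{i,\lambda}$, where $[r]$ denotes the Frobenius twist. Thus $F^r_*\cO_\cP$ has a filtration with subquotients $\bigoplus_\lambda L(\lambda)\otimes_\Bbbk\cL(M_{i,\lambda})$.

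\para{1.3}
For $w\in W$ write $w\bullet0=\lambda_w+q\kappa_w$ with $\lambda_w\in\Lambda_r$, and put
\[
\mu_w=w^{-1}\bullet\kappa_w .
\]

\begin{stmt}{Theorem}
Assume $q\geq h$.

(i) For each $w\in W^P$ there is exactly one $i=i(w)$ such that $\mu_w$ is a weight of $M_{i,\lambda_w}$.

(ii) Let $M_w$ be the direct summand of $M_{i(w),\lambda_w}$ formed by the weights in $\mu_w+\bbZ R$, and put $\cE_w=\cL(M_w)$. The $\cE_w$, $w\in W^P$, generate $\rD^b(\coh\cP)$ as a triangulated category, and their classes form a basis of $K_0(\cP)$.
\end{stmt}

\para{1.4}
The same method applies to the direct image itself.

\begin{stmt}{Corollary}
In any characteristic, $F^r_*\cO_\cP$ Karoubian generates $\rD^b(\coh\cP)$ whenever $p^r\geq h$.
\end{stmt}

\para{1.5}
Now let $r=1$, and consider the following hypothesis.
\begin{itemize}
\item[(L)] $p>h$, and Lusztig's formula for the irreducible characters of $G_1T$ holds.
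\end{itemize}
For a given root system (L) holds for all large $p$ \cite{AJS}, \cite{Fi}. We will use two of its known consequences.
\begin{itemize}
\item[(a)] The principal block $A$ of the restricted enveloping algebra of $\mathrm{Lie}(G)$ admits a Koszul grading \cite[\S18]{AJS}; see also \cite{Ri}. In particular $A=\bigoplus_{j\geq0}A_j$ with $A_0$ semisimple and $A_{j+1}=A_jA_1$.
\item[(b)] For $w\in W^P$ the module $\hat L(\lambda_w+p\mu_w)$ occurs in $\soc_{\ell(w)+1}\hat\nabla_P$ \cite[5.3]{AbK}.
\end{itemize}
By (b) one has $i(w)=\ell(w)+1$. Every weight $\mu$ of $M_{i,\lambda}$ satisfies $\lambda+p\mu\in\bbZ R$, and $p$ is prime to $|\Lambda/\bbZ R|$, so these weights lie in a single coset of $\bbZ R$. Therefore $\cE_w=\cL(M_{\ell(w)+1,\lambda_w})$, which is the sheaf prescribed in \cite{KY}.

\begin{stmt}{Theorem}
Assume (L). For every parabolic subgroup $P$ there is an isomorphism of $\cO_\cP$-modules
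\[
F_*\cO_\cP\simeq\bigoplus_{i\geq1}\ \bigoplus_{\lambda\in\Lambda_1}L(\lambda)\otimes_\Bbbk\cL(M_{i,\lambda}).
\]
In particular the sheaves $\cL(M_{\ell(w)+1,\lambda_w})$, $w\in W^P$, are direct summands of $F_*\cO_\cP$, and they generate $\rD^b(\coh\cP)$.
\end{stmt}

\para{1.6}
Let $G=\SL_{n+1}$, and let $\cP$ be the variety of pairs consisting of a point of $\bbP^n$ and a hyperplane through it.

\begin{stmt}{Theorem}
Let $n\geq3$ and let $p$ be arbitrary. Let $\cF_w$, $w\in W^P$, be pairwise non-isomorphic indecomposable sheaves on $\cP$, each a direct summand of $F^r_*\cO_\cP$ for some $r$ which may depend on $w$. If they satisfy (C2), then $\Hom(\cF_x,\cF_y)\neq0$ for some $x,y$ which are incomparable in the Bruhat order.

Consequently no family of direct summands of the $F^r_*\cO_\cP$ satisfies (C1)--(C3). Under (L) this applies to the sheaves $\cE_w$.
\end{stmt}

\para{1.7}
{\bf Remarks:}
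(i) The bound in (1.4) cannot be lowered in general. Let $\cP=\bbP^n$, so that $h=n+1$, and let $q\leq n$. By Serre duality $\Ext^\bullet(F^r_*\cO,\cO(-n))$ is dual to $\rH^{n-\bullet}(\cO(-q))$, which vanishes.

(ii) Theorem (1.5) covers type $\mathrm G_2$, where (L) holds for $p\geq11$; cf.\ \cite{Ka}. It does not identify the multiplicity spaces with the modules guessed in \cite[(1.9)]{KY}.

(iii) The condition $n\geq3$ in (1.6) is necessary, since for $n=2$ the required family exists \cite{KY}.

\sect{2}{Karoubian completeness}

Throughout this section $q\geq h$. We order the weights so that each $M_w$ has a single largest composition factor, and then argue by induction.

\para{2.1}
For $\mu\in\Lambda$ put
\[
\nu(\mu)=q(\mu+\rho)-\rho .
\]
Write $\mu'\preceq\mu$ if $\mu-\mu'\in\bbZ R$ and $\nu(\mu')$ lies in the convex hull $\conv(W\nu(\mu))$. Put $\sigma_w=(q-1)\rho-\lambda_w\in\Lambda_r$. As $q\kappa_w=w\rho-\rho-\lambda_w$, we have
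\begin{equation}
\nu(\mu_w)=w^{-1}\sigma_w .
\end{equation}

\begin{stmt}{Lemma}
(i) The relation $\preceq$ is a partial order in which every element has finitely many predecessors.

(ii) $\Lambda_P^+=\{\mu_w+w^{-1}\eta\mid w\in W^P,\ \eta\in\Lambda^+\}$.

(iii) For $\mu\in\Lambda$, either $\chi_P(\mu)=0$, or $\chi_P(\mu)=\pm\chi_P(\mu')$ with $\mu'\in\Lambda_P^+$ and $\mu'\preceq\mu$.

(iv) If $\mu,\mu'\in\Lambda_P^+$ and $\mu-\mu'\in\bbN I$, then $\mu'\preceq\mu$.
\end{stmt}

\pf
As $q\geq h$, no $\langle\rho,\beta^\vee\rangle$, $\beta\in R$, is divisible by $q$. Hence $\rho$ has trivial stabilizer in $W\ltimes q\bbZ R$, and every $\nu(\mu)$ is regular for $W$.

(i) Only antisymmetry needs proof. If $\mu\preceq\mu'\preceq\mu$, then $\nu(\mu')=x\nu(\mu)$ for some $x\in W$. Thus
\[
x\rho-\rho=q\big(x(\mu+\rho)-(\mu'+\rho)\big)\in q\bbZ R .
\]
It follows that $x=e$ and $\mu'=\mu$.

(ii) Given $\mu$, let $w$ be the unique element of $W$ such that $w\nu(\mu)$ is dominant. By (1), $w\nu(\mu)=\sigma_w+q\eta$ with $\eta=w(\mu-\mu_w)$. As $\sigma_w$ is restricted, $\eta$ is dominant. Conversely, for any $w\in W$ and $\eta\in\Lambda^+$ the weight $w\nu(\mu_w+w^{-1}\eta)$ is dominant. Finally $\mu\in\Lambda_P^+$ iff $\langle\nu(\mu),\alpha^\vee\rangle>0$ for all $\alpha\in I$, and this holds iff $w\in W^P$.

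(iii) If $\mu\notin\Lambda_P^+$, choose $\alpha\in I$ with $m=-\langle\mu+\rho,\alpha^\vee\rangle\geq0$. If $m=0$, then $\chi_P(\mu)=0$. Otherwise $\chi_P(\mu)=-\chi_P(\mu+m\alpha)$. The weight $\nu(\mu+m\alpha)=\nu(\mu)+qm\alpha$ lies between $\nu(\mu)$ and $s_\alpha\nu(\mu)=\nu(\mu)+(qm+1)\alpha$. So $\mu+m\alpha\prec\mu$, and we conclude by induction.

(iv) Both $\nu(\mu)$ and $\nu(\mu')$ are dominant for $I$, and their difference lies in $\bbN I$. Hence $\nu(\mu')\in\conv(W_P\nu(\mu))$.
\qed

\medskip
We say that a $P$-module $M$ has {\it leading weight} $\mu\in\Lambda_P^+$ if
\[
\ch M\in\chi_P(\mu)+\sum_{\mu'\in\Lambda_P^+,\ \mu'\prec\mu}\bbZ\,\chi_P(\mu').
\]
By (iv) this means that $L_P(\mu)$ occurs exactly once as a composition factor of $M$, and that all other factors are $L_P(\mu')$ with $\mu'\prec\mu$. By (iv) again, none of these other factors has $\mu$ as a weight.

\para{2.2}
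For $\lambda\in\Lambda_r$ and $\mu\in\Lambda$ put $m_\lambda(\mu)=[\hat\nabla_B:\hat L(\lambda+q\mu)]$.

\begin{stmt}{Lemma}
(i) For $w\in W$ one has $m_{\lambda_w}(\mu_w)=1$, and $m_{\lambda_w}(\mu)\leq\dim L(\sigma_w)_{\nu(\mu)}$ for all $\mu$.

(ii) For $\lambda\in\Lambda_r$ the multiplicity spaces of $\hat\nabla_P$ satisfy
\[
\sum_i\ch M_{i,\lambda}=\sum_{\mu\in\Lambda}m_\lambda(\mu)\chi_P(\mu).
\]
\end{stmt}

\pf
(i) Write $\lambda=\lambda_w$ and $\sigma=\sigma_w$, and let $Q$ be the injective hull of the $G_rT$-module $L(\lambda)$. The module $\hat\nabla(\gamma)=\mathrm{ind}_B^{G_rB}\gamma$ has character $e^{\gamma-(q-1)\rho}\,\ch\St$. Reciprocity \cite[II.11.4]{J} therefore gives
\[
\ch Q=f\cdot\ch\St,\qquad f=\sum_\gamma[\hat\nabla(\gamma):\hat L(\lambda)]\,e^{\gamma-(q-1)\rho}.
\]
Taking $\gamma=-q\mu$ shows that $m_\lambda(\mu)$ is the coefficient of $e^{-\nu(\mu)}$ in $f$. Taking $\gamma=\lambda$ shows that the coefficient of $e^{-\sigma}$ is $1$. Since $L(\lambda)$ is a $G$-module, $Q$ is isomorphic to its twists by $N_G(T)$. Hence $f$ is $W$-invariant, and (2.1.1) yields $m_\lambda(\mu_w)=1$.

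The highest weight of $L(\lambda)\otimes L(\sigma)$ is $(q-1)\rho$, so this module has a nonzero map to $\St=\mathrm{ind}_B^G((q-1)\rho)$. Thus $L(\lambda)$ embeds in the injective $G_rT$-module $\St\otimes L(\sigma)^*$, of which $Q$ is then a summand. By reciprocity the character of the complement is $\ch\St$ times an element with nonnegative coefficients. So $f\leq\ch L(\sigma)^*$ coefficientwise, which is the asserted bound.

(ii) Apply the operator
\[
g\longmapsto\sum_{x\in W_P}x\Big(g\Big/\prod_{\alpha\in R_I^+}(1-e^{-q\alpha})\Big)
\]
to the identity $\ch\hat\nabla_B=\sum_{\lambda,\mu}m_\lambda(\mu)\,\ch L(\lambda)\,e^{q\mu}$. The operator is linear over the $W_P$-invariants. By (1.2.1) the left side becomes $\ch\hat\nabla_P\cdot\chi_P(0)=\ch\hat\nabla_P$. The right side becomes $\sum m_\lambda(\mu)\,\ch L(\lambda)\,\chi_P(\mu)^{[r]}$. The assertion follows from the linear independence of the irreducible characters of $G_rT$.
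\qed

\para{2.3}
The following criterion replaces the case by case verifications of \cite[\S2]{KY}.

\begin{stmt}{Proposition}
For each $w\in W^P$ let $N_w$ be a finite dimensional $P$-module with leading weight $\mu_w$. Then the $\cL(N_w)$ generate $\rD^b(\coh\cP)$ as a triangulated category, and their classes form a basis of $K_0(\cP)$.
\end{stmt}

\pf
Let $\cT$ be the strictly full triangulated subcategory generated by the $\cL(N_w)$. We show by induction on $\preceq$ that $\cL(L_P(\mu))\in\cT$ for all $\mu\in\Lambda_P^+$.

Write $\mu=\mu_w+w^{-1}\eta$ as in (2.1.ii). We claim that $L(\eta)\otimes N_w$ has leading weight $\mu$. For $\mu'\preceq\mu_w$ we have
\[
\ch L(\eta)\cdot\chi_P(\mu')=\sum_\tau\dim L(\eta)_\tau\;\chi_P(\mu'+\tau),
\]
and for each weight $\tau$ of $L(\eta)$
\[
\nu(\mu'+\tau)=\nu(\mu')+q\tau\in\conv(W\sigma_w)+\conv(Wq\eta)=\conv(W(\sigma_w+q\eta)).
\]
As $\nu(\mu)=w^{-1}(\sigma_w+q\eta)$, this gives $\mu'+\tau\preceq\mu$. A vertex of a Minkowski sum decomposes in only one way, so equality holds only for $\mu'=\mu_w$ and $\tau=w^{-1}\eta$. The claim now follows from (2.1.iii).

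The sheaf $\cL(L(\eta)\otimes N_w)\simeq L(\eta)\otimes_\Bbbk\cL(N_w)$ lies in $\cT$. By induction so do the sheaves of all composition factors other than the single $L_P(\mu)$. Hence $\cL(L_P(\mu))\in\cT$.

Thus $\cT$ contains all homogeneous bundles. The powers of a very ample line bundle Karoubian generate $\rD^b(\coh\cP)$ \cite[Theorem 4]{Or}, so $\cT$ is dense. As $G$ is simply connected, the homogeneous bundles generate $K_0(\cP)$ \cite{Pa}. A dense triangulated subcategory is determined by its image in $K_0$ \cite[Theorem 2.1]{Th}, so $\cT=\rD^b(\coh\cP)$. Finally $K_0(\cP)$ is free of rank $|W^P|$, and any generating set of that size is a basis.
\qed

\para{2.4}
{\bf Proof of Theorem (1.3):}
Let $w\in W^P$. By (2.2.i) and (2.1.1), every $\mu\in\mu_w+\bbZ R$ with $m_{\lambda_w}(\mu)\neq0$ satisfies $\mu\preceq\mu_w$, and $m_{\lambda_w}(\mu_w)=1$. By (2.2.ii) and (2.1.iii), the summand of $\bigoplus_iM_{i,\lambda_w}$ formed by the weights in $\mu_w+\bbZ R$ has leading weight $\mu_w$. In particular $\mu_w$ has multiplicity one in it, which proves (i). Its summand $M_w$ contains the factor $L_P(\mu_w)$, and so also has leading weight $\mu_w$. Now (ii) follows from (2.3).
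\qed

\para{2.5}
{\bf Proof of Corollary (1.4):}
Let $\pi:\cB\to\cP$ be the projection. The functor $\mathbf R\pi_*$ is essentially surjective and takes $F^r_*\cO_\cB$ to $F^r_*\cO_\cP$. So we may assume $P=B$. For $w\in W$ consider the $B$-module
\[
N'_w=\Hom_{G_r}(\St\otimes L(\sigma_w)^*,\hat\nabla_B)^{[-r]}.
\]
Its sheaf is $\Hom_{G_r}(\St\otimes L(\sigma_w)^*,F^r_*\cO_\cB)$. As $\St\otimes L(\sigma_w)^*$ is projective over $G_r$, this is a direct summand of a finite sum of copies of $F^r_*\cO_\cB$.

As a $B_rT$-module $\St$ is the projective cover of $(q-1)\rho$. By Frobenius reciprocity,
\[
\dim(N'_w)_\mu=\dim\Hom_{B_rT}(\St,L(\sigma_w)\otimes(-q\mu))=\dim L(\sigma_w)_{\nu(\mu)}.
\]
Hence the summand of $N'_w$ formed by the weights in $\mu_w+\bbZ R$ has leading weight $\mu_w$, and (2.3) applies.
\qed

\sect{3}{Splitting of the socle filtration}

In this section $r=1$ and $p>h$. Let $A$ be the principal block of the restricted enveloping algebra of $\mathfrak g=\mathrm{Lie}(G)$. Put $\cM=F_*\cO_\cB$ and $d=\dim\cB$. Each fibre $\cM_x$ has simple socle $\Bbbk\cdot1$ over $G_1$, so $\cM$ is a family of $A$-modules. The group $G$ acts on $A$, and the fibres are the twists of $\hat\nabla_B$ by the elements of $G$. We will show that the grading (1.5.a) extends to this family.

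\para{3.1}
We first read off the deformations of a fibre from \cite{BMR}.

\begin{stmt}{Lemma}
For closed points $x\neq y$ of $\cB$ one has $\Hom_A(\cM_x,\cM_y)=0$. Moreover $\End_A(\cM_x)=\Bbbk$ and $\dim\Ext^1_A(\cM_x,\cM_x)\leq d$.
\end{stmt}

\pf
Let $U$ be the enveloping algebra of $\mathfrak g$, and let $\mathfrak n$ be the nilradical of $\mathrm{Lie}(B)$. Put $\tilde{\mathfrak g}^*=G\times^B(\mathfrak g/\mathfrak n)^*$. We use two results on the sheaf $\tilde{\mathcal D}$ of monodromic crystalline differential operators on $\cB$.

By \cite[2.3]{BMR}, $\tilde{\mathcal D}$ is an Azumaya algebra of rank $p^{2d}$ on a scheme $Z$ which is \'etale over the Frobenius twist of $\tilde{\mathfrak g}^*$, and the $p$-centre of $U$ acts through the moment map $\tilde{\mathfrak g}^*\to\mathfrak g^*$. By \cite[Theorem 3.2]{BMR}, derived global sections give an equivalence between the bounded derived categories of coherent $\tilde{\mathcal D}$-modules of generalized weight $0$ and of finitely generated $U$-modules of generalized trivial Harish-Chandra character.

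The structure sheaf of the scheme $F^{-1}(x)$ is the simple $\tilde{\mathcal D}$-module at a point $z_x\in Z$ lying over the point $x$ of the zero section. Its module of global sections is $\cM_x$. An Azumaya algebra splits on the formal neighbourhood of a closed point, so
\[
\Ext^i_U(\cM_x,\cM_y)\simeq\Ext^i_Z(\Bbbk_{z_x},\Bbbk_{z_y}),\qquad i=0,1 .
\]
This proves the first two assertions, and identifies $\Ext^1_U(\cM_x,\cM_x)$ with the tangent space $T_{z_x}Z$. The extension attached to a tangent vector is a restricted module only if the differential of the moment map kills that vector. At a point of the zero section the kernel of this differential is the tangent space of the zero section, of dimension $d$.
\qed

\para{3.2}
Let $H$ be the identity component of the reduced algebraic group of algebra automorphisms of $A$.

\begin{stmt}{Proposition}
The twist of any $\cM_x$ by any element of the solvable radical of $H$ is isomorphic to $\cM_x$.
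\end{stmt}

\pf
Put $m=p^d$, and let $Y$ be the affine scheme of $A$-module structures on $\Bbbk^m$. The group $H\times\GL_m$ acts on $Y$. Let $y\in Y$ represent $\cM_x$. The tangent space $T_yY$ is the space of derivations of $A$ into $\End_\Bbbk(\cM_x)$, so by (3.1)
\[
\dim T_yY=m^2-\dim\End_A(\cM_x)+\dim\Ext^1_A(\cM_x,\cM_x)\leq m^2-1+d .
\]
Let $H_x\subseteq H$ be the stabilizer of the isomorphism class of $\cM_x$. It is the image in $H$ of the stabilizer of $y$, and hence is closed. The kernel of this projection is $\Aut_A(\cM_x)=\bbG_m$. So the orbit of $y$ has dimension $\dim H/H_x+m^2-1$, and therefore $\dim H/H_x\leq d$.

The action of $G$ on $A$ is a homomorphism $G\to H$. By (3.1) the elements of $G$ mapping into $H_x$ are exactly those fixing $x$. We obtain an injective morphism $\cB\to H/H_x$. Its image is closed and has dimension $d$, so it is the whole irreducible variety $H/H_x$. Thus $H/H_x$ is complete. Hence $H_x$ is a parabolic subgroup of $H$, and contains the radical.
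\qed

\para{3.3}
Assume (L), and fix a grading of $A$ as in (1.5.a). The radical $\mathfrak r$ of $A$ satisfies $\mathfrak r^i=\bigoplus_{j\geq i}A_j$.

\begin{stmt}{Lemma}
There is a decomposition $\cM=\bigoplus_{j\in\bbZ}\cM^j$ of $\cO_\cB$-modules such that $A_i\cM^j\subseteq\cM^{i+j}$ and the section $1$ belongs to $\cM^0$.
\end{stmt}

\pf
For $t\in\bbG_m$ let $\delta_t\in H$ act on $A_j$ by $t^j$. The elements of $H$ acting by a scalar on each $\mathfrak r^i/\mathfrak r^{i+1}$ form a closed normal subgroup. It is triangularizable, hence solvable, and it contains the connected group $\{\delta_t\}$. So the $\delta_t$ lie in the radical of $H$.

By (3.1) and (3.2), for each $(t,x)\in\bbG_m\times\cB$ the space
\[
\{\varphi\in\End_\Bbbk(\cM_x)\mid\varphi(av)=\delta_t(a)\varphi(v)\ \ \forall a\in A,\ v\in\cM_x\}
\]
is a line whose nonzero elements are invertible. These lines are the kernels of a homomorphism of vector bundles of constant rank on the reduced scheme $\bbG_m\times\cB$. They therefore form a line subbundle of the pull-back of $\mathcal End(\cM)$.

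Each such $\varphi$ preserves the socle $\Bbbk\cdot1$, so $\varphi\mapsto\varphi(1)$ trivializes this line bundle. Let $\varphi_{t,x}$ be the regular section with $\varphi_{t,x}(1)=1$. By uniqueness $\varphi_{st,x}=\varphi_{s,x}\varphi_{t,x}$. This defines an $\cO_\cB$-linear action of $\bbG_m$ on $\cM$, and its weight decomposition is the one required.
\qed

\para{3.4}
{\bf Proof of Theorem (1.5):}
We have $F_*\cO_\cP=\pi_*\cM$, compatibly with the action of $A$. Thus $F_*\cO_\cP=\bigoplus_j\pi_*\cM^j$. Each fibre $N$ of $F_*\cO_\cP$ becomes a graded $A$-module whose socle $\Bbbk\cdot1$ lies in degree $0$.

The top component of $N$ is killed by $\mathfrak r$, so $N^j=0$ for $j>0$. If $0\neq v\in N^j$ with $j<0$, then $v$ is not in the socle. As $\mathfrak r=AA_1$, it follows that $A_1v\neq0$, and by induction $A_{-j}v\neq0$. The $i$-th term of the socle series of $N$ is the graded submodule annihilated by $\mathfrak r^i$. It is therefore $\bigoplus_{j>-i}N^j$.

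So the $i$-th term of the filtration of (1.2) and the subbundle $\bigoplus_{j>-i}\pi_*\cM^j$ have the same fibres, and they coincide. Consequently
\[
\pi_*\cM^{1-i}\simeq\bigoplus_\lambda L(\lambda)\otimes_\Bbbk\cL(M_{i,\lambda}),
\]
which proves the decomposition. The last assertion follows from (1.3) and (1.5.b).
\qed

\sect{4}{Incidence varieties}

Let $n\geq3$, and let $\cP\subset\bbP^n\times\bbP^n$ be the divisor $\sum_{i=0}^nx_iy_i=0$. We list the sheaves that can be summands of some $F^r_*\cO_\cP$, and show that too few of them are orthogonal to one another.

\para{4.1}
Let $V=\Bbbk^{n+1}$ with basis $e_0,\dots,e_n$. For $j,c\in\bbZ$ put
\[
\cK_j^c=\bigoplus_{a+b=c}\wedge^{a-b+j}V\otimes\cO(a,b).
\]
Let $\partial:\cK_j^c\to\cK_j^{c+1}$ be the sum of exterior multiplication by $\sum x_ie_i$ and contraction with $\sum y_ie_i^*$. On $\bbP^n\times\bbP^n$ one has $\partial^2=\sum x_iy_i$; this is the Koszul matrix factorization. On $\cP$ we thus obtain an exact complex $\cK_j^\bullet$ with locally free images
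\[
\cS_j^c=\mathrm{im}(\cK_j^{c-1}\to\cK_j^c)
\]
of rank $2^{n-1}$, which we call {\it spinor bundles}. On $\bbP^n\times\bbP^n$ each has a resolution
\begin{equation}
0\to\cK_j^{c-2}\to\cK_j^{c-1}\to\cS_j^c\to0 .
\end{equation}
The set of spinor bundles is closed under twisting by line bundles.

\begin{stmt}{Lemma}
Every indecomposable summand of $F^r_*\cO_\cP$ is a line bundle or a spinor bundle. No spinor bundle is a summand of a sum of line bundles.
\end{stmt}

\pf
Let $C=\Bbbk[x,y]/(\sum x_iy_i)$ with its bigrading. The loci $x=0$ and $y=0$ have codimension $n\geq2$ in $\mathrm{Spec}\,C$. Hence sheafification is fully faithful on bigraded maximal Cohen--Macaulay $C$-modules. The module of $F^r_*\cO_\cP$ is $\bigoplus_{a,b}C_{(qa,qb)}$. It is a summand of $F^r_*C$, and so is maximal Cohen--Macaulay.

By \cite{BEH}, in every characteristic and up to shift, the indecomposable $\bbZ$-graded maximal Cohen--Macaulay $C$-modules are $C$ and the two non-free cokernels of the Koszul matrix factorization. These three modules are bigraded. Suppose that one of them, $N$, is a $\bbZ$-graded summand of a bigraded module $M$. Splitting the inclusion and the projection into bihomogeneous parts expresses $\mathrm{id}_N$ as a sum of bihomogeneous composites $N\to M\to N$. The ring of endomorphisms of $N$ of total degree $0$ is local, so one of these composites is invertible. Hence a shift of $N$ is a bigraded summand of $M$. Both assertions follow.
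\qed

\para{4.2}
Let $\Phi=\{y=(1:0:\dots:0)\}$ and $\Phi'=\{x=(1:0:\dots:0)\}$ be fibres of the two projections of $\cP$. Each is isomorphic to $\bbP^{n-1}$. Let $V'$ be the span of $e_1,\dots,e_n$.

On $\Phi$, contraction with $e_0^*$ shows that $\partial$ is split injective on the part of $\cK_j^{c-1}$ coming from $e_0\wedge(\wedge V')$. On $\Phi'$, multiplication by $e_0$ shows the same for the part coming from $\wedge V'$. Both parts have rank $2^{n-1}$, so
\begin{equation}
\cS_j^c|_\Phi\simeq\bigoplus_a\wedge^{2a-c+j}V'\otimes\cO(a),\qquad
\cS_j^c|_{\Phi'}\simeq\bigoplus_b\wedge^{c+j-1-2b}V'\otimes\cO(b).
\end{equation}

Call a line bundle or a spinor bundle {\it admissible} if its restrictions to $\Phi$ and to $\Phi'$ involve only $\cO,\cO(1),\dots,\cO(n-1)$. Thus $\cO(a,b)$ is admissible iff $0\leq a,b\leq n-1$. By (1), $\cS_j^c$ is admissible iff
\begin{equation}
-1\leq c-j\leq n-1\qquad\text{and}\qquad n\leq c+j\leq2n .
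\end{equation}
These inequalities imply $1\leq j\leq n$.

\begin{stmt}{Lemma}
Every indecomposable summand of $(F^r_*\cO_\cP)(n-1,n-1)$ is admissible.
\end{stmt}

\pf
Let $\psi:\cP\to\bbP^n$ be the projection with fibre $\Phi$. Then
\[
\mathbf R\psi_*\big((F^r_*\cO_\cP)(a,0)\big)\simeq F^r_*\mathbf R\psi_*\cO(qa,0).
\]
For $a=0$ this is a vector bundle in degree $0$. For $a=-1$ it is a vector bundle, possibly zero, in degree $n-1$. By base change
\[
\rH^{n-1}(\Phi,F^r_*\cO_\cP|_\Phi)=0=\rH^0(\Phi,(F^r_*\cO_\cP|_\Phi)(-1)).
\]
So any line bundle summand of $F^r_*\cO_\cP|_\Phi$ has degree between $1-n$ and $0$. The same holds on $\Phi'$. Now apply (4.1) and (1).
\qed

\para{4.3}
Condition (C2) allows at most one admissible spinor bundle for each $j$.

\begin{stmt}{Lemma}
If $\cS_j^c$ and $\cS_j^{c'}$ are admissible and $c>c'$, then $\Ext^{c-c'}(\cS_j^c,\cS_j^{c'})\neq0$.
\end{stmt}

\pf
Let $\cS$ be any spinor bundle, with resolution $0\to\cK'\to\cK\to\cS\to0$ as in (4.1.1). Line bundles on $\bbP^n\times\bbP^n$ have no cohomology in degrees $1,\dots,n-1$. Hence
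\begin{equation}
\rH^i(\cS)=0\qquad\text{for }1\leq i\leq n-2,
\end{equation}
and $\rH^{n-1}(\cS)$ is the kernel of $\rH^n(\cK')\to\rH^n(\cK)$.

This map respects the K\"unneth components $\rH^n\otimes\rH^0$ and $\rH^0\otimes\rH^n$. On the first it is a graded piece of a homomorphism of free $\Bbbk[y]$-modules of finite rank. The specialization of that homomorphism at $y=(1,0,\dots,0)$ has kernel $\rH^{n-1}(\Phi,\cS|_\Phi)$, and a matrix of polynomials with an injective specialization is injective. The second component is symmetric. Thus
\begin{equation}
\rH^{n-1}(\cS)=0\quad\text{if}\quad\rH^{n-1}(\cS|_\Phi)=0=\rH^{n-1}(\cS|_{\Phi'}).
\end{equation}

Now omit the index $j$. By (4.2.2) we have $c-c'\leq n$. The exact sequences $0\to\cS^{c'+i}\to\cK^{c'+i}\to\cS^{c'+i+1}\to0$ give connecting maps
\[
\Ext^i(\cS^{c'+i},\cS^{c'})\to\Ext^{i+1}(\cS^{c'+i+1},\cS^{c'}),\qquad0\leq i<c-c' .
\]
For $i=0$ the identity has nonzero image, as the sequence does not split by (4.1). For $1\leq i\leq n-2$ the map is injective by (1).

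There remains $i=n-1$, which occurs only if $c'+i=c-1$. A summand $\cO(a,b)$ of $\cK^{c-1}$ satisfies $a+b=c-1$ and $0\leq a-b+j\leq n+1$. By (4.2.2),
\[
2a\leq c-j+n\leq2n-1,\qquad2b\leq c+j-1\leq2n-1 .
\]
So $a,b\leq n-1$. As $\cS^{c'}$ is admissible, (2) applies to $\cS^{c'}(-a,-b)$. Hence $\Ext^{n-1}(\cK^{c-1},\cS^{c'})=0$, and the last connecting map is injective as well.
\qed

\para{4.4}
Call two sheaves {\it unrelated} if there is no nonzero morphism between them in either direction.

\begin{stmt}{Lemma}
(i) If $\cO(a,b)$ and $\cO(a',b')$ are unrelated, then $(a-a')(b-b')<0$.

(ii) If $\cO(a,b)$ and $\cS_j^c$ are unrelated, then $a-b+j<0$ or $a-b+j>n+1$.
\end{stmt}

\pf
(i) The bundle $\cO(a,b)$ has nonzero sections whenever $a,b\geq0$.

(ii) Suppose that $(a,b)$ lies in the strip $0\leq a-b+j\leq n+1$. From any point of the strip one can raise one of the two coordinates by $1$ without leaving it, and likewise lower one of them.

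If $a+b\leq c-1$, there is thus a point $(a',b')$ of the strip with $a'\geq a$, $b'\geq b$ and $a'+b'=c-1$. The map $\partial$ is nonzero on the corresponding summand of $\cK_j^{c-1}$, so there is a nonzero map $\cO(a',b')\to\cS_j^c$. Its composite with a nonzero map $\cO(a,b)\to\cO(a',b')$ is nonzero, as $\cP$ is integral.

If $a+b\geq c$, choose $(a',b')$ in the strip with $a'\leq a$, $b'\leq b$ and $a'+b'=c$. The component of $\partial$ in the corresponding summand of $\cK_j^c$ is nonzero. This gives a nonzero composite $\cS_j^c\to\cO(a',b')\to\cO(a,b)$.
\qed

\para{4.5}
Put $m=n-1$.

\begin{stmt}{Proposition}
Let $\Sigma$ be a set of pairwise non-isomorphic admissible bundles satisfying (C2). If a member of $\Sigma$ is unrelated to at least $m^2$ members, then it is $\cO(m,0)$ or $\cO(0,m)$.
\end{stmt}

\pf
By (4.2) and (4.3), the spinor bundles in $\Sigma$ have distinct indices $j\in[1,n]$.

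Consider a spinor bundle $\cS_j^c\in\Sigma$. By (4.4) an admissible line bundle unrelated to it has $b-a\geq j+1$ or $a-b\geq n+2-j$. The number of these is
\[
\binom{n-j}2+\binom{j-1}2\leq\binom{n-1}2 .
\]
There are at most $n-1$ other spinor bundles in $\Sigma$. So $\cS_j^c$ is unrelated to at most $\binom n2$ members, and $\binom n2<m^2$ because $n\geq3$.

Consider next $\cO(a,b)\in\Sigma$. By (4.4) the number of members unrelated to it is at most
\begin{equation}
a(m-b)+b(m-a)+\max(|a-b|-1,0).
\end{equation}
This is symmetric in $a$ and $b$, so assume $a\geq b$. Put $u=m-a$ and $s=u+b$, so that $0\leq s\leq m$. If $s=m$, then (1) equals $2ub\leq m^2/2$. If $1\leq s\leq m-1$, then (1) equals
\[
m^2-\big(m(s-1)-2ub\big)-s-1,
\]
which is less than $m^2$ because $2ub\leq s(s-1)\leq m(s-1)$. Only $s=0$ remains, that is, $(a,b)=(m,0)$.
\qed

\para{4.6}
{\bf Proof of Theorem (1.6):}
The map $w\mapsto(w(1),w(n+1))$ identifies $W^P$ with the set of pairs $(i,j)$ of distinct elements of $[1,n+1]$. In the Bruhat order, $(i,j)\leq(i',j')$ iff $i\leq i'$ and $j\geq j'$. So two pairs are incomparable iff $(i-i')(j-j')>0$. The pair $(1,2)$ is incomparable with $n(n-1)-(n-1)=m^2$ others. By symmetry this holds for each of the four distinct pairs
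\[
(1,2),\qquad(2,1),\qquad(n,n+1),\qquad(n+1,n).
\]

By (4.2), Proposition (4.5) applies to $\Sigma=\{\cF_w(m,m)\mid w\in W^P\}$. If $\Hom(\cF_x,\cF_y)$ vanished for all incomparable $x,y$, then four members of $\Sigma$ would each be unrelated to at least $m^2$ members. This contradicts (4.5), and proves the first assertion.

Sheaves satisfying (C1) and (C3) are indecomposable and pairwise non-isomorphic, which gives the second assertion. The third follows from (1.5).
\qed

\end{document}
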